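\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[margin=1.0in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\dotgeq}{\mathrel{\dot{\geq}}}
\newcommand{\D}[1]{\mathcal{D}^{\mathrm{#1}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{GDoF Optimality of Multi-Cell TIN Under Finite Precision CSIT:\\
A Short Proof Without Aligned Image Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joudeh and Caire proved that power control and treating inter-cell interference as noise (mc-TIN) achieves the whole generalized degrees-of-freedom (GDoF) region of a downlink cellular network in the mc-CTIN regime, when channel state information at the transmitters (CSIT) has finite precision. Their proof draws on a deterministic channel model, the aligned images bound, and a description of the mc-TIN region obtained through uplink-downlink duality. We give a short, self-contained proof that works on the Gaussian channel itself. Up to $O(\log\log P)$ per symbol, the entropy of a received signal equals an explicit functional of the codebook in which the fading does not appear. The aligned images bound becomes a termwise comparison of two sums. It then follows that the output entropies of any reliable code are valid power control exponents for mc-TIN. The same tools also recover the extremal gains of multi-cell cooperation.
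\end{abstract}

\section{Introduction}
Generalized degrees-of-freedom (GDoF) studies have shown that simple schemes are often optimal when interference is weak. Geng \emph{et al.} \cite{Geng} identified a regime of the $K$-user interference channel in which power control and treating interference as noise (TIN) is optimal. Yi and Caire \cite{YC} found a larger regime, called CTIN, in which the TIN region is convex. Both regimes have cellular counterparts \cite{JCl,JYCC}.

In the larger regime, the optimality of TIN depends on what the transmitters know. With perfect CSIT, interference alignment can do better \cite{JYCC}. With finite precision CSIT it cannot. This was shown by Chan \emph{et al.} \cite{CWJ} for the interference channel, and by Joudeh and Caire \cite{JC0,JC} for cellular networks.

The cellular proof is the last link of a long chain. Its converse passes to a deterministic model with bounded integer inputs \cite{DJ16}, and then invokes the aligned images (AI) bound of Davoodi and Jafar \cite{DJ16,DJ17}. That bound is proved by reducing to a functional dependence between signals, and estimating the expected number of codeword images that align at a receiver. The direct part comes from \cite{JYCC}, which uses duality to transfer an uplink characterization, obtained in \cite{JCl} by eliminating variables on a potential graph. This leads to two questions.

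\emph{Q1. Entropy Comparison:} Can the entropies of two Gaussian outputs be compared directly, with no quantization and no counting of images?

\emph{Q2. Power Control:} Can the powers of an mc-TIN scheme be read off from a given code?

\subsection{Overview of Results}
We answer both questions affirmatively, and so reprove the main theorem of \cite{JC} (Theorem 1 there and here). The whole proof is in Sections \ref{sec:outer} and \ref{sec:inner}. It uses only textbook information inequalities and the usual rates of Gaussian superposition coding.

The main new ingredient is Lemma \ref{lem:entropy}, a two-sided estimate for the entropy of a single received signal. One side is Jensen's inequality and the other is Gibbs' inequality. This lemma replaces both the deterministic model and the AI machinery. The second ingredient is to organize the converse and the direct part around the same inequalities \eqref{eq:pc}, with one power exponent per cell. The converse solves them with entropies, and the direct part solves them with heaviest walks.

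Several ideas are borrowed. Integrating over one well-chosen fading coefficient per symbol is how bounded densities are used in \cite{DJ16,DJ17}. Describing a random projection by averaging a kernel against an independent copy of the input goes back to Kaufman's proof of Marstrand's theorem \cite{Kau}, and our kernel is a product version of those used for dimension profiles \cite{FH,Fal}. Dimension theory has been applied to degrees of freedom before, e.g.\ in \cite{WSV}; what we need is an entropy estimate that is uniform in the blocklength. The telescoping sum within a cell is from \cite{JC0,JC}, and the choice of outputs to compare across cells is from \cite{CWJ,JC}. The walk argument is the standard proof of the potential theorem \cite[Th.~8.2]{Sch}, which was brought to TIN in \cite{Geng}. A reduction to one exponent per transmitter also appears in \cite{YS}.

Section \ref{sec:extremal}, which the main theorem does not need, recovers the cooperative outer bound and the extremal gains \cite[Th.~2 and 4]{JC}. We do not revisit the two-cell result \cite[Th.~3]{JC}.

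\subsection{Notation}
We write $\langle n\rangle=\{1,\ldots,n\}$, $(a)^+=\max\{a,0\}$ and $\bar P=\sqrt P$. Logarithms are natural unless a base is shown, and $h$ is differential entropy. Bold symbols are tuples.

\section{Problem Setting}
There are $K$ cells. Cell $i$ has a base station BS-$i$ and $L$ users UE-$(l,i)$, $l\in\langle L\rangle$. At time $t\in\langle T\rangle$, UE-$(l,i)$ receives
\begin{equation}
Y_i^{[l]}(t)=\sum_{k=1}^K \bar P^{\alpha_{ik}^{[l]}}G_{ik}^{[l]}(t)X_k(t)+Z_i^{[l]}(t).
\end{equation}
The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and each input satisfies $\sum_t\E|X_k(t)|^2\le T$. The strengths $\alpha_{ik}^{[l]}\ge0$ are known everywhere, and the largest is denoted by $\alpha_{\max}$. UE-$(l,i)$ wants the message $W_i^{[l]}$. Messages are uniform and independent, and $\bm W_i$ collects those of cell $i$.

\subsection{Finite Precision CSIT}
The array $\bm G$ of fading coefficients is known to the receivers. Messages, fading and noise are mutually independent, and the encoders do not see $\bm G$. We use the fading model of \cite{DJ17}, on which \cite{JC} relies. For constants $f_{\max},\gamma\ge1$ that do not depend on $P$ or $T$:
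\begin{itemize}
\item any $n$ complex coefficients have, given any of the others, a joint density at most $f_{\max}^{2n}$;
\item every coefficient satisfies $1/\gamma\le|G|\le\gamma$.
\end{itemize}
Of the second condition, our outer bounds use only $\E|G|^2\le\gamma^2$. They therefore also cover unbounded laws such as Rayleigh fading.

\subsection{Levels of Multi-Cell Cooperation}
In the interfering broadcast channel (IBC), the codeword $\bm X_i$ of BS-$i$ is a function of $\bm W_i$. Under full cooperation (MISO-BC), it is a function of all messages. The GDoF regions $\D{IBC}$ and $\D{MBC}$ consist of the limits $\mathbf d=\lim_{P\to\infty}\mathbf R(P)/\log P$, where $\mathbf R(P)$ lies in the corresponding capacity region. We put $\bar d_i^{[l]}=d_i^{[1]}+\cdots+d_i^{[l]}$ and $\bar d_i^{[0]}=0$.

\subsection{Multi-Cell TIN}
In mc-TIN, each BS superimposes one Gaussian codeword per user. A user decodes the codewords of its cell in a prescribed order, up to and including its own, and treats all others as noise. A codeword carries $d$ GDoF if its signal-to-interference-plus-noise ratio (SINR) is at least a constant times $P^d$ at every user that decodes it. The tuples achieved over all powers and orders form the region $\D{TINA}\subseteq\D{IBC}$.

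\section{Regimes of Interest and Useful Definitions}
In every regime, users are ordered by direct strength, and their signal-to-interference ratios follow the same order. That is,
\begin{equation}\label{eq:order}
\alpha_{ii}^{[l]}-\alpha_{ii}^{[l-1]}\ge\big(\alpha_{ik}^{[l]}-\alpha_{ik}^{[l-1]}\big)^+
\qquad\text{for all } i,k \text{ and } l\ge2.
\end{equation}

\begin{definition}\label{def:ctin}\textbf{(mc-CTIN Regime).}
Besides \eqref{eq:order}, for all cells $j\notin\{i,k\}$ and all $l,m\in\langle L\rangle$,
\begin{align}
\alpha_{jj}^{[m]}-\alpha_{ij}^{[l]}&\ge\alpha_{ji}^{[m]},\label{eq:A}\\
\alpha_{jj}^{[m]}-\alpha_{ij}^{[l]}&\ge\alpha_{jk}^{[m]}-\alpha_{ik}^{[l]}.\label{eq:B}
\end{align}
\end{definition}

\begin{remark}
In \cite[Def.~2]{JC}, a single user range starting at $2$ is printed for both the intra-cell and the inter-cell conditions. It can only be meant for the former. The proof in \cite{JC} uses \eqref{eq:A} and \eqref{eq:B} with $m=1$, and \cite{JC0} states them for $m=1$. We read all three regimes accordingly. \hfill$\lozenge$
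\end{remark}

The next two regimes are needed only for the results on cooperation.

\begin{definition}\textbf{(mc-SLS and mc-TIN Regimes).}
Indices range as in Definition \ref{def:ctin}. The mc-SLS regime is given by \eqref{eq:order}, \eqref{eq:B} and $\alpha_{jj}^{[m]}\ge\max\{\alpha_{ji}^{[m]},\alpha_{ij}^{[l]}\}$. The mc-TIN regime is given by \eqref{eq:order} and
\begin{equation}\label{eq:tin}
\alpha_{jj}^{[m]}-\alpha_{ij}^{[l]}\ge\alpha_{jk}^{[m]},\qquad
\alpha_{jj}^{[m]}-\alpha_{jj}^{[m-1]}\ge\alpha_{ji}^{[m]}-\big(\alpha_{ji}^{[m-1]}-\alpha_{ji}^{[m]}\big)^+,
\end{equation}
the latter for $m\ge2$. Thus mc-TIN $\subseteq$ mc-CTIN $\subseteq$ mc-SLS.
\end{definition}

\begin{definition}\textbf{(Cycle Bounds).}
A cycle $\pi$ is a sequence of users $(l_1,i_1),\ldots,(l_M,i_M)$ from distinct cells. With $i_0=i_M$, let
\[
\Delta_\pi=\alpha_{i_1i_1}^{[l_1]}\quad(M=1),\qquad
\Delta_\pi=\sum_{m=1}^M\big(\alpha_{i_mi_m}^{[l_m]}-\alpha_{i_mi_{m-1}}^{[l_m]}\big)\quad(M\ge2).
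\]
The region $\D{PTIN}$ consists of all $\mathbf d\ge\mathbf 0$ with $\sum_m\bar d_{i_m}^{[l_m]}\le\Delta_\pi$ for every cycle $\pi$.
\end{definition}

\section{Main Results and Insights}
\subsection{Optimality of Multi-Cell TIN}
\begin{theorem}[{\cite[Th.~1]{JC}}]\label{thm:main}
For all $K$ and $L$, every network in the mc-CTIN regime with finite precision CSIT satisfies $\D{IBC}=\D{TINA}=\D{PTIN}$.
\end{theorem}

Since $\D{TINA}\subseteq\D{IBC}$, it suffices to prove $\D{IBC}\subseteq\D{PTIN}$ (Section \ref{sec:outer}) and $\D{PTIN}\subseteq\D{TINA}$ (Section \ref{sec:inner}). Both proofs go through the \emph{power control inequalities}
\begin{equation}\label{eq:pc}
r_i\le0,\qquad
\bar d_i^{[l]}\le\alpha_{ii}^{[l]}+r_i-\max_{j\ne i}\big(\alpha_{ij}^{[l]}+r_j\big)^+
\qquad\text{for all }(l,i),
\end{equation}
where an empty maximum is $0$. If each BS-$i$ transmits with power $P^{r_i}$, the right side is the SINR exponent of the whole signal of cell $i$ at UE-$(l,i)$. We will see that any reliable code satisfies \eqref{eq:pc}, up to vanishing terms, with
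\[
r_i=\frac{h(\bm Y_i^{[1]}\mid\bm G)}{T\log P}-\alpha_{ii}^{[1]}.
\]
So mc-TIN can match any code by letting each BS use just enough power to reproduce the entropy seen by its weakest user.

\subsection{Extremal Gains of Multi-Cell Cooperation}
Let $d_\Sigma^{\mathrm{MBC}}$ and $d_\Sigma^{\mathrm{TIN}}$ be the largest sum-GDoF in $\D{MBC}$ and $\D{TINA}$. Let $\eta$ be the supremum of $d_\Sigma^{\mathrm{MBC}}/d_\Sigma^{\mathrm{TIN}}$ over the nonzero networks of a regime.

\begin{theorem}[{\cite[Th.~2 and 4]{JC}}]\label{thm:coop}
In the mc-SLS regime, every $\mathbf d\in\D{MBC}$ and every cycle satisfy
\begin{equation}\label{eq:path}
\sum_{m=1}^M\bar d_{i_m}^{[l_m]}\le\sum_{m=1}^M\alpha_{i_mi_m}^{[l_m]}-\sum_{m=2}^M\alpha_{i_mi_{m-1}}^{[l_m]}.
\end{equation}
For $K\ge2$ and any $L$, we have $\eta=3/2$ in the mc-TIN regime and $\eta=2-1/K$ in the mc-CTIN regime. In the mc-SLS regime $\eta$ has order $\log K$: with $n=\lfloor\log_2K\rfloor$, we have $(n+2)/4\le\eta\le n+1$.
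\end{theorem}

The rotations of a cycle in \eqref{eq:path} give all the MISO-BC cycle bounds of \cite{JC}.

\section{Outer Bounds}\label{sec:outer}
\subsection{The Entropy of a Received Signal}
Let $U$ and $\bm X=(\bm X_1,\ldots,\bm X_K)$ take finitely many values, with $\bm X$ obeying the power constraints and $(U,\bm X)$ independent of fading and noise. Let $G_k(t)$ and $Z(t)$ be the coefficients and noise of any one user. For $\bm\lambda\in[0,\alpha_{\max}]^K$, consider the output
\[
Y_{\bm\lambda}(t)=\sum_k\bar P^{\lambda_k}G_k(t)X_k(t)+Z(t).
\]
Let $\bm X'$ be a fresh sample from the law of $\bm X$ given $U$. We write $\E'$ for the average over $\bm X'$, with all other variables held fixed. Define
\begin{equation}\label{eq:J}
\rho_t=1+\sum_kP^{\lambda_k}|X_k(t)-X_k'(t)|^2,\qquad
J_{\bm\lambda}(U)=-\E\log\E'\prod_{t=1}^T\frac1{\rho_t}.
\end{equation}
The fading does not enter $J_{\bm\lambda}(U)$.

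\begin{lemma}\label{lem:entropy}
There is a constant $C$, depending only on $K,\gamma,f_{\max},\alpha_{\max}$, such that for all $P\ge3$,
\[
-CT\le h(\bm Y_{\bm\lambda}\mid\bm G,U)-J_{\bm\lambda}(U)\le(\log\log P+C)\,T.
\]
\end{lemma}

\begin{proof}
Write $\bm Y=\bm Y_{\bm\lambda}$. Put $S'(t)=\sum_k\bar P^{\lambda_k}G_k(t)X_k'(t)$ and $a_k(t)=\bar P^{\lambda_k}(X_k(t)-X'_k(t))$, so that
\begin{equation}\label{eq:diff}
Y(t)-S'(t)=Z(t)+\sum_kG_k(t)a_k(t),\qquad \rho_t=1+\sum_k|a_k(t)|^2.
\end{equation}

\emph{Lower bound.} Let $\phi(z)=\pi^{-1}e^{-|z|^2}$. Given $(\bm G,U)$, the density of $\bm Y$ at $\bm y$ is $\E'\prod_t\phi(y(t)-S'(t))$. Jensen's inequality for the average $\E_{\bm G}$ over the fading gives
\begin{equation}\label{eq:jensen}
h(\bm Y\mid\bm G,U)\ge-\E\log\E'\,\E_{\bm G}\prod_t\phi\Big(Z(t)+\sum_kG_k(t)a_k(t)\Big).
\end{equation}
Fix the $a_k(t)$ and the noise. For each $t$, one of the $K+1$ terms of $\rho_t$ is at least $\rho_t/(K+1)$. If it is the term $1$, bound the $t$-th factor by $1\le(K+1)/\rho_t$. Otherwise it is some $|a_k(t)|^2$, and we mark the coefficient $G_k(t)$. Condition on all unmarked coefficients and bound the joint density of the marked ones. Each marked coefficient occurs in just one factor, and
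\[
\int_{\mathbb C}\phi\big(z+g\,a_k(t)\big)\,dg=\frac1{|a_k(t)|^2}\le\frac{K+1}{\rho_t}\qquad\text{for every } z.
\]
So the average over $\bm G$ in \eqref{eq:jensen} is at most $\prod_t(K+1)f_{\max}^2/\rho_t$, which proves the lower bound.

\emph{Upper bound.} Let $Q=P^{\alpha_{\max}}$. Given $(\bm G,U)$, consider the function
\[
q(\bm y)=e^{-\|\bm y\|^2/Q}\;\E'\prod_t\frac1{1+|y(t)-S'(t)|^2}.
\]
Splitting the plane at $|y-s|^2=Q$ shows that, for every $s\in\mathbb C$,
\[
\int_{\mathbb C}\frac{e^{-|y|^2/Q}}{1+|y-s|^2}\,dy\le\pi\log(1+Q)+\pi=:\Lambda .
\]
Hence $\int q\le\Lambda^T$, and Gibbs' inequality gives $h(\bm Y\mid\bm G,U)\le T\log\Lambda-\E\log q(\bm Y)$. Let $N_t=|Z(t)|^2+\sum_k|G_k(t)|^2$. By \eqref{eq:diff} and Cauchy--Schwarz, $1+|Y(t)-S'(t)|^2\le(1+N_t)\rho_t$. As $N_t$ does not involve $\bm X'$,
\[
h(\bm Y\mid\bm G,U)\le J_{\bm\lambda}(U)+T\log\Lambda+\frac{\E\|\bm Y\|^2}{Q}+\sum_t\E\log(1+N_t).
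\]
Finally, $\log\Lambda\le\log\log P+O(1)$, $\E\|\bm Y\|^2\le T(1+K^2\gamma^2Q)$ and $\E N_t\le1+K\gamma^2$.
\end{proof}

From now on, $a\dotleq b$ means $a\le b+\epsilon(P)$, where $\epsilon(P)\to0$ as $P\to\infty$, uniformly over codes and blocklengths. Define
\[
H_{\bm\lambda}(U)=\frac{h(\bm Y_{\bm\lambda}\mid\bm G,U)}{T\log P}.
\]
Let $\delta=\max_k(\lambda_k-\nu_k)^+$. Comparing terms in \eqref{eq:J}, each $\rho_t$ for $\bm\lambda$ is at most $P^\delta$ times the $\rho_t$ for $\bm\nu$. So $J_{\bm\lambda}(U)\le J_{\bm\nu}(U)+\delta T\log P$, and Lemma \ref{lem:entropy} yields
\begin{equation}\label{eq:compare}
H_{\bm\lambda}(U)\dotleq H_{\bm\nu}(U)+\max_k(\lambda_k-\nu_k)^+ .
\end{equation}
The two outputs may use the coefficients of different users. This is the AI bound \cite[Lemma 1]{JC}, now for the Gaussian channel.

\subsection{Single-Cell Outer Bound}
Fix $P$ and a rate tuple in the capacity region, and let $d_i^{[l]}$ stand for $R_i^{[l]}/\log P$. By Fano's inequality, there is a code with $TR_i^{[l]}\le I(W_i^{[l]};\bm Y_i^{[l]}\mid\bm G)+T$ for all users. Write $H_i^{[l]}(U)$ for the normalized entropy of the actual output $\bm Y_i^{[l]}$, and set
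\[
r_i(U)=H_i^{[1]}(U)-\alpha_{ii}^{[1]}.
\]
An output has at least the entropy of its noise, and at most that of a Gaussian of the same power. In all three regimes the direct link is the strongest at each user, so
\begin{equation}\label{eq:trivial}
H_i^{[l]}(U)\ge0,\qquad r_i(U)\dotleq0.
\end{equation}

\begin{lemma}\label{lem:cell}
Assume \eqref{eq:order}, and let $U$ be any set of messages of cells other than $i$. With or without cooperation,
\[
\bar d_i^{[l]}\dotleq\alpha_{ii}^{[l]}+r_i(U)-H_i^{[l]}(U,\bm W_i).
\]
\end{lemma}

\begin{proof}
Let $V_s=(U,W_i^{[1]},\ldots,W_i^{[s]})$ and $V_0=U$. Since $W_i^{[s]}$ is independent of $V_{s-1}$, Fano's inequality gives $d_i^{[s]}\dotleq H_i^{[s]}(V_{s-1})-H_i^{[s]}(V_s)$. For $s\ge2$, \eqref{eq:compare} and \eqref{eq:order} give
\[
H_i^{[s]}(V_{s-1})\dotleq H_i^{[s-1]}(V_{s-1})+\alpha_{ii}^{[s]}-\alpha_{ii}^{[s-1]}.
\]
Sum over $s\le l$, and use $H_i^{[l]}(V_l)\ge H_i^{[l]}(U,\bm W_i)$.
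\end{proof}

\subsection{IBC Outer Bound: Converse Part of Theorem \ref{thm:main}}
Take $U$ empty and write $r_i=r_i(\emptyset)$. We claim that
\begin{equation}\label{eq:cross}
H_i^{[l]}(\bm W_i)\dotgeq\alpha_{ij}^{[l]}+r_j\qquad\text{for all } j\ne i.
\end{equation}
Let $\bm Y_{\bm\nu}$ be the output of UE-$(l,i)$ with its direct strength lowered to zero: $\nu_i=0$, and $\nu_k=\alpha_{ik}^{[l]}$ for $k\ne i$. Since $\bm W_i$ determines $\bm X_i$, we have $H_i^{[l]}(\bm W_i)=H_{\bm\nu}(\bm W_i)$. The other inputs are independent of $\bm W_i$. Revealing them leaves a single link of strength zero, so
\[
I(\bm W_i;\bm Y_{\bm\nu}\mid\bm G)\le I\big(\bm W_i;\bm Y_{\bm\nu}\mid\bm G,(\bm X_k)_{k\ne i}\big)\le T\log(1+\gamma^2).
\]
Therefore $H_i^{[l]}(\bm W_i)\dotgeq H_{\bm\nu}(\emptyset)$. Next, for every $k$,
\[
\big(\alpha_{jk}^{[1]}-\nu_k\big)^+\le\alpha_{jj}^{[1]}-\alpha_{ij}^{[l]}.
\]
Indeed, the right side is nonnegative by \eqref{eq:A}, the case $k=j$ is an equality, the case $k=i$ is \eqref{eq:A}, and the remaining cases are \eqref{eq:B}. Now \eqref{eq:compare} gives $H_{\bm\nu}(\emptyset)\dotgeq H_j^{[1]}(\emptyset)-\alpha_{jj}^{[1]}+\alpha_{ij}^{[l]}$, which proves \eqref{eq:cross}.

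By Lemma \ref{lem:cell}, \eqref{eq:trivial} and \eqref{eq:cross}, the code satisfies \eqref{eq:pc} with $\dotleq$ in place of $\le$. In particular $\bar d_i^{[l]}\dotleq\alpha_{ii}^{[l]}$, which is the bound for cycles of length one. Along a longer cycle,
\[
\bar d_{i_m}^{[l_m]}\dotleq\alpha_{i_mi_m}^{[l_m]}-\alpha_{i_mi_{m-1}}^{[l_m]}+r_{i_m}-r_{i_{m-1}},
\]
and the $r$'s cancel in the sum over $m$. Letting $P\to\infty$ gives $\D{IBC}\subseteq\D{PTIN}$. \hfill$\square$

\section{Achievability of the Cycle Bounds}\label{sec:inner}
The following lemma completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:inner}
For every network, $\D{PTIN}\subseteq\D{TINA}$.
\end{lemma}

\begin{proof}
Fix $\mathbf d\in\D{PTIN}$. We first solve \eqref{eq:pc}. A \emph{walk} is a sequence of users $(l_1,i_1),\ldots,(l_M,i_M)$ in which consecutive cells differ. Its weight is
\[
w=\sum_{m=1}^M\big(\bar d_{i_m}^{[l_m]}-\alpha_{i_mi_m}^{[l_m]}\big)+\sum_{m=2}^M\alpha_{i_mi_{m-1}}^{[l_m]}.
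\]
If all its cells are distinct, the cycle bound gives $w\le0$. Otherwise, choose $a<b$ with $i_a=i_b$ and $b-a$ minimal. Entries $a+1,\ldots,b$ form a cycle $\pi$, and deleting them leaves a shorter walk whose weight is larger by $\Delta_\pi-\sum_{m=a+1}^b\bar d_{i_m}^{[l_m]}\ge0$. By induction, every walk has $w\le0$.

Let $r_i\le0$ be the supremum of the weights of walks that end in cell $i$. The one-entry walk $(l,i)$ gives $r_i\ge\bar d_i^{[l]}-\alpha_{ii}^{[l]}$. Appending $(l,i)$ to walks that end in cell $j\ne i$ gives $r_i\ge r_j+\bar d_i^{[l]}-\alpha_{ii}^{[l]}+\alpha_{ij}^{[l]}$. Together these are \eqref{eq:pc}.

Now give codeword $l$ of cell $i$ the power $L^{-1}P^{r_i-\bar d_i^{[l-1]}}$, and decode in the order $1,2,\ldots,L$. At UE-$(s,i)$ with $s\ge l$, this codeword arrives with power exponent $e=\alpha_{ii}^{[s]}+r_i-\bar d_i^{[l-1]}$. Later codewords of the same cell have exponent at most $e-d_i^{[l]}$. By \eqref{eq:pc}, the noise and the other cells have exponent at most $\alpha_{ii}^{[s]}+r_i-\bar d_i^{[s]}\le e-d_i^{[l]}$. The SINR is thus at least a constant times $P^{d_i^{[l]}}$, as required.
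\end{proof}

\section{Extremal Gains of Multi-Cell Cooperation}\label{sec:extremal}
We now prove Theorem \ref{thm:coop}. The side information below is that of \cite{JC}. The use of cycle partitions and the extremal networks follow \cite{CWJ}, and the halving step is familiar from the asymmetric traveling salesman problem \cite{FGM}. The one further tool is linear programming duality for the assignment problem \cite[Ch.~17]{Sch}: for a real square matrix $\tilde c$, there are numbers $u_j,v_i$ and a permutation $\sigma$ such that $u_j+v_i\le\tilde c(j,i)$, with equality when $i=\sigma(j)$.

\subsection{MISO-BC Outer Bound}
Let $U_m=(\bm W_{i_{m+1}},\ldots,\bm W_{i_M})$ for $0\le m\le M$. Lemma \ref{lem:cell} gives
\[
\bar d_{i_m}^{[l_m]}\dotleq\alpha_{i_mi_m}^{[l_m]}+r_{i_m}(U_m)-H_{i_m}^{[l_m]}(U_{m-1}).
\]
In the mc-SLS regime, $(\alpha_{jk}^{[1]}-\alpha_{ik}^{[l]})^+\le\alpha_{jj}^{[1]}-\alpha_{ij}^{[l]}$ for all $k$ and $j\ne i$. So for $m\ge2$, \eqref{eq:compare} gives
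\[
H_{i_m}^{[l_m]}(U_{m-1})\dotgeq\alpha_{i_mi_{m-1}}^{[l_m]}+r_{i_{m-1}}(U_{m-1}).
\]
Summing over $m$, and applying \eqref{eq:trivial} to the two terms that do not cancel, proves \eqref{eq:path}.

\subsection{Upper Bound}
Consider only cycles of the users $(L,i)$, and drop the superscript $[L]$. On the nodes $0,1,\ldots,K$, define the lengths
\[
c(j,i)=\alpha_{jj}-\alpha_{ij},\qquad c(j,0)=\alpha_{jj},\qquad c(0,j)=c(0,0)=0.
\]
By the mc-SLS conditions, $c$ is nonnegative and obeys the triangle inequality. Here $\Delta_\pi$ is the length of $\pi$, where a single cell $i$ counts as $i\to0\to i$. The right side of \eqref{eq:path} is the length of $0\to i_1\to\cdots\to i_M\to0$. For $M\ge2$, rotating $\pi$ shows that the total cooperative GDoF of its cells is at most $\Delta_\pi+\alpha_{ij}$, for any edge $j\to i$ of $\pi$. For $M=1$ it is at most $\Delta_\pi$.

\emph{Every set $\mathcal S$ of cells has a partition into cycles with $\sum_\pi\Delta_\pi\le d_\Sigma^{\mathrm{TIN}}$.} To see this, apply duality on $\mathcal S\times\mathcal S$, with $\tilde c=c$ off the diagonal and $\tilde c(i,i)=\alpha_{ii}$. The numbers $D_i=u_i+v_i$ satisfy all cycle bounds within $\mathcal S$, with equality on the cycles of $\sigma$. Apply Lemma \ref{lem:inner} to the subnetwork of users $(L,i)$ with $D_i>0$. This gives $d_\Sigma^{\mathrm{TIN}}\ge\sum_iD_i^+\ge\sum_\pi\Delta_\pi$, the last sum being over the cycles of $\sigma$.

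\emph{mc-TIN regime.} By \eqref{eq:tin}, a cycle with $M\ge2$ has $\Delta_\pi\ge\sum_m\alpha_{i_mi_{m-1}}$. Some edge therefore has $\alpha_{ij}\le\Delta_\pi/2$. Summing over the partition of $\langle K\rangle$ gives $\eta\le3/2$.

\emph{mc-CTIN regime.} Let $j\to i$ be the longest edge of a cycle with $M\ge2$. By \eqref{eq:A} and the triangle inequality, $\alpha_{ij}\le c(i,j)\le\Delta_\pi-c(j,i)\le(1-1/K)\Delta_\pi$. Summing as before gives $\eta\le2-1/K$.

\emph{mc-SLS regime.} Let $\tau(\mathcal S)$ be the least length of a closed route visiting $\mathcal S\cup\{0\}$. By \eqref{eq:path} and the triangle inequality, $d_\Sigma^{\mathrm{MBC}}\le\tau(\langle K\rangle)$. Partition $\mathcal S$ as above, and form $\mathcal S'$ by taking one cell from each cycle with $M\ge2$. Splicing all the cycles into a route for $\mathcal S'$ gives $\tau(\mathcal S)\le\tau(\mathcal S')+d_\Sigma^{\mathrm{TIN}}$. Since $|\mathcal S'|\le|\mathcal S|/2$ and $\tau(\emptyset)=0$, we obtain $\eta\le n+1$.

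\subsection{Lower Bound}
In each network below, links that are not mentioned have strength $0$. The cooperative scheme serves only the users $(L,i)$ of the cells in use. These have a common direct strength $\alpha$ and strictly weaker cross links. A \emph{layer} of level $b$ for a set $\mathcal B$ of cells is one Gaussian codeword, sent by all BSs in $\mathcal B$ with power of order $P^{b-\alpha}$. It reaches the served users in $\mathcal B$ with exponent $b$. It reaches the others no higher than noise level if $b\le c(j,i)$ for all $j\in\mathcal B$, $i\notin\mathcal B$. Users decode their layers from the top, so a layer carries its level minus the next lower level (or minus $0$).

\emph{mc-TIN regime.} Use two cells. The users $(L,i)$ have direct strength $2$ and cross strength $1$. The other users have direct strength $1$ and cross strength $0$. Then \eqref{eq:order} and \eqref{eq:tin} hold, and Theorem \ref{thm:main} gives $d_\Sigma^{\mathrm{TIN}}\le2$. A common layer of level $2$ and two private layers of level $1$ carry $3$ in total.

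\emph{mc-CTIN regime.} Let $\alpha_{ij}^{[l]}=K-((i-j)\bmod K)$ for all $l$, so that $c(j,i)=(i-j)\bmod K$. Then \eqref{eq:A} is an equality and \eqref{eq:B} is the triangle inequality. The cycle $1\to\cdots\to K$ gives $d_\Sigma^{\mathrm{TIN}}\le K$. A common layer of level $K$ and $K$ private layers of level $1$ carry $2K-1$.

\emph{mc-SLS regime.} Use $2^n$ cells, grouped into nested dyadic blocks, with identical users within each cell. Let $\alpha=2^n$. For $i\ne j$, let $c(j,i)$ be half the size of the smallest block containing $i$ and $j$. This is an ultrametric, so the network is in the regime. Give each block of size $2^p$, $0\le p\le n$, a layer of level $2^p$. These layers carry $2^n+n2^{n-1}$ in total.

Under mc-TIN, call cell $i$ active if its total GDoF $D_i$ is positive. One user decodes all codewords of its cell, so $D_i\le\alpha_{ii}+r_i-\max_{j\ne i}(\alpha_{ij}+r_j)^+$ for active $i$, where $P^{r_j}$ is the power of BS-$j$. Hence $D_i\le2^n$, and $D_i+D_j\le2c(i,j)$ for distinct active $i,j$. Let $\mathcal B_i$ be the largest block whose only active cell is $i$. Either $|\mathcal B_i|=2^n$, or its parent block contains another active cell $j$, with $c(i,j)=|\mathcal B_i|$. In both cases $D_i\le2|\mathcal B_i|$. The blocks $\mathcal B_i$ are disjoint, so $d_\Sigma^{\mathrm{TIN}}\le2^{n+1}$ and $\eta\ge(n+2)/4$. This proves Theorem \ref{thm:coop}. \hfill$\square$

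\section{Conclusion}
Under finite precision CSIT, the entropy of a single-antenna output is determined, in the GDoF sense, by the fading-free functional \eqref{eq:J}. The AI bound expresses how this functional depends on the link strengths, and in the mc-CTIN regime it turns any code into a power allocation for mc-TIN. It would be interesting to know whether a similar functional describes multi-antenna receivers, and so shortens the proofs of the more general AI inequalities.

\begin{thebibliography}{99}
\bibitem{JC} H.~Joudeh and G.~Caire, ``Cellular networks with finite precision CSIT: GDoF optimality of multi-cell TIN and extremal gains of multi-cell cooperation,'' arXiv:2008.08945.
\bibitem{JC0} H.~Joudeh and G.~Caire, ``Optimality of treating inter-cell interference as noise under finite precision CSIT,'' arXiv:2001.05935.
\bibitem{Geng} C.~Geng, N.~Naderializadeh, A.~S.~Avestimehr and S.~A.~Jafar, ``On the optimality of treating interference as noise,'' arXiv:1305.4610.
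\bibitem{YC} X.~Yi and G.~Caire, ``Optimality of treating interference as noise: A combinatorial perspective,'' arXiv:1504.00041.
\bibitem{JCl} H.~Joudeh and B.~Clerckx, ``On the optimality of treating inter-cell interference as noise in uplink cellular networks,'' arXiv:1809.03309.
\bibitem{JYCC} H.~Joudeh, X.~Yi, B.~Clerckx and G.~Caire, ``On the optimality of treating inter-cell interference as noise: Downlink cellular networks and uplink-downlink duality,'' arXiv:1909.12275.
\bibitem{CWJ} Y.-C.~Chan, J.~Wang and S.~A.~Jafar, ``Towards an extremal network theory -- Robust GDoF gain of transmitter cooperation over TIN,'' arXiv:1901.09885.
\bibitem{DJ16} A.~G.~Davoodi and S.~A.~Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541.
\bibitem{DJ17} A.~G.~Davoodi and S.~A.~Jafar, ``Generalized degrees of freedom of the symmetric $K$-user interference channel under finite precision CSIT,'' arXiv:1601.06463.
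\bibitem{Kau} R.~Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol.~15, 1968.
\bibitem{FH} K.~J.~Falconer and J.~D.~Howroyd, ``Packing dimensions of projections and dimension profiles,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~121, 1997.
\bibitem{Fal} K.~J.~Falconer, ``A capacity approach to box and packing dimensions of projections of sets and exceptional directions,'' \emph{J. Fractal Geom.}, vol.~8, pp.~1--26, 2021.
\bibitem{WSV} Y.~Wu, S.~Shamai and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{YS} X.~Yi and H.~Sun, ``Opportunistic treating interference as noise,'' arXiv:1808.08926.
\bibitem{FGM} A.~M.~Frieze, G.~Galbiati and F.~Maffioli, ``On the worst-case performance of some algorithms for the asymmetric traveling salesman problem,'' \emph{Networks}, vol.~12, 1982.
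\end{thebibliography}
\end{document}
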